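\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\advance\textwidth30mm \advance\hoffset-14mm
\advance\textheight30mm \advance\voffset-18mm
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\artanh{\operatorname{artanh}}
\newcommand\HH{\mathbb H}

\begin{document}

\title{The Nikolskii Constant and a Comb Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the sharp $L^1$ Nikolskii constant $\mathcal C_d$ and its extremal
function through the conformal map of a quadrant onto an explicit comb domain.
The domain has no unknown parameters, and the formulas hold for every real
dimension $d>0$. The extremal function satisfies a linear differential equation
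with polynomial coefficients if and only if $d$ is an integer. For the
normalized constant $\mathcal L^*(d)$, we prove that $2^d\mathcal L^*(d)$
increases strictly from $1$ to $\pi/2$ and has a complete asymptotic expansion
in powers of $d^{-1/3}$. In particular,
$2^d\mathcal L^*(d)=\pi/2-c_*d^{-1/3}+O(d^{-2/3})$ with $c_*>0$, as conjectured
by Gorbachev.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\mathcal C_d$ be the least constant in the Nikolskii inequality
$\|f\|_\infty\le\mathcal C_d\|f\|_1$ for integrable functions on $\mathbb R^d$
of spherical exponential type at most~$1$. Averaging over rotations reduces its
computation to a problem in one variable \cite{Da21}, which makes sense for
every real $d>0$.

Denote by $\mathcal E_d$ the space of even real entire functions of exponential
type at most~$1$ with
\[
\|f\|=\int_0^\infty|f(x)|x^{d-1}\,dx<\infty,
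\]
and define $a_d$ by
\begin{equation}\label{problem}
\frac{2a_d}{d}=\inf\{\|f\|\colon f\in\mathcal E_d,\ f(0)=1\}.
\end{equation}
Then $\mathcal C_d=(2v_da_d)^{-1}$, where $v_d=\pi^{d/2}/\Gamma(d/2+1)$. For
noninteger $d$ we take this as a definition. The normalized constant is
$\mathcal L^*(d)=(2\pi)^d\mathcal C_d/v_d$, and we put
\begin{equation}\label{def-Lambda}
\Lambda(d)=2^d\mathcal L^*(d)=\frac{2^{2d-1}\Gamma(d/2+1)^2}{a_d}.
\end{equation}
The extremal function in \eqref{problem} is denoted by $\varphi_d$, and its
positive zeros by $\tau_1<\tau_2<\ldots.$

\subsection{Known results}
Bondarenko, Ortega-Cerd\`a, Radchenko, and Seip \cite{Bo25} described
$\varphi_1$ by a differential equation, and Littmann \cite{Li26} expressed
$\mathcal C_1$ through a singularity of a Painlev\'e transcendent. Gorbachev
extended the differential equation to odd $d$ in \cite{Go26a} and to all
$d\in\mathbb N$ in \cite{Go26b}. The main theorem of \cite{Go26b}, in Liouville
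form, states that
\begin{equation}\label{factorization}
x^{d+1}\varphi_d=u_1u_2,\quad u_j''+V_du_j=0,\quad u_1u_2'-u_1'u_2=2a_d,
\end{equation}
with a rational potential $V_d$. Consequently, $\varphi_d$ satisfies a
third-order linear equation with polynomial coefficients. This was also proved
independently by Gon\c calves, Radchenko, and Ramos \cite{GRR26}. The potential
contains up to $d+1$ parameters, which are themselves defined in terms of the
unknown function $\varphi_d$.

For large integer $d$, Dai, Gorbachev, and Tikhonov \cite{Da21} obtained
\[
2^{-d}\le\mathcal L^*(d)\le\bigl(\sqrt{2/e}\,\bigr)^{d(1+o(1))}.
\]
Using \eqref{factorization} and a comparison with the Bessel equation,
Gorbachev \cite{Go26c} proved that $\Lambda(d)\to\pi/2$. On the basis of the
computations in \cite{Go26b}, he conjectured \cite[Conjecture~1]{Go26c} that
\begin{equation}\label{conjecture}
\Lambda(d)=\frac\pi2-c_*d^{-1/3}(1+o(1))
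\end{equation}
with a constant $c_*>0$, numerically close to $0.8$.

\subsection{From the differential equation to a conformal map}
By \eqref{factorization}, the residues of $a_d/(z^{d+1}\varphi_d(z))$ at the
points $\tau_k$ are $(-1)^k/2$. A primitive of this function is therefore a
Schwarz--Christoffel integral whose imaginary part takes only two values on the
positive half-line. Our starting point is that the logarithm of a suitable
primitive is univalent, and that its image can be written down without knowing
$\varphi_d$. We reverse this observation and construct $\varphi_d$ from the
image.

Conformal maps onto comb domains are a classical tool in extremal problems; see
the survey \cite{EY12}. The closest precedents known to us are the works of
Eremenko and Yuditskii \cite{EY07} and of Nazarov, Peherstorfer, Volberg, and
Yuditskii \cite{Na09} on uniform approximation. They use domains with curved
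boundaries and obtain asymptotics from a limiting map. Quasiconformal gluing,
which we use for large $d$, was applied to products of two solutions of
$u''+Vu=0$ by Bergweiler and Eremenko \cite{BE17}.

\subsection{Main results}
Let $\HH$ be the upper half-plane and $Q$ the open first quadrant. For
$0<d\le\infty$, put
\[
\Omega_d=\Bigl\{u+iv\colon u>-\frac{\pi d}2\Bigr\}\setminus
\Bigl\{u+iv\colon u>0,\ e^v\le\frac4\pi\,|\sin u|\Bigr\}.
\]
For finite $d$, this is a half-plane with a row of congruent teeth removed. We
call the line $u=-\pi d/2$ the \emph{wall}. Only the position of the wall
depends on~$d$. We also set
\[
T(\theta)=-i\log\artanh e^{i\theta},\quad\theta\in\HH,
\]
with the branch for which $T(\theta)-\theta\to0$ as $\Im\theta\to+\infty$.

\begin{thm}\label{thm-main}
Let $d>0$ be real. There is a unique conformal map $\Theta$ of $Q$ onto
$\Omega_d$ that takes the positive imaginary half-axis onto the wall in such a
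way that
\[
\Theta(iy)=-\frac{\pi d}2+ih(y),\quad h(y)\sim y,\quad y\to+\infty.
\]

\textup{(a)} Problem \eqref{problem} has a unique extremal function, and
\begin{equation}\label{solution}
a_d=d\lim_{y\downarrow0}y^de^{-h(y)},\quad
\varphi_d(z)=\frac{ia_d\,e^{-i\Theta(z)}}{z^{d+1}\Theta'(z)},\quad z\in Q.
\end{equation}

\textup{(b)} The function $X=\Theta^{-1}\circ T$ extends from $Q$ to a
univalent function in the right half-plane. It maps $(0,\infty)$ onto itself,
and $\tau_k=X(\pi k)$. If $\theta(x)$ is the inverse function, then
\eqref{factorization} holds on $(0,\infty)$ with
\[
u_1=2\sqrt{\frac{a_d}{\theta'}}\,\cos\frac\theta2,\quad
u_2=2\sqrt{\frac{a_d}{\theta'}}\,\sin\frac\theta2,\quad
V_d=\frac{\theta'^2}4+\frac{\theta'''}{2\theta'}
-\frac34\Bigl(\frac{\theta''}{\theta'}\Bigr)^2.
\]

\textup{(c)} The function $\varphi_d$ satisfies a nontrivial homogeneous linear
differential equation with polynomial coefficients if and only if
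$d\in\mathbb N$.
\end{thm}

The product and the Wronskian of two solutions determine the potential, so for
integer $d$ the function $V_d$ in (b) is that of \cite{Go26b}. Thus
Theorem~\ref{thm-main} eliminates the unknown parameters from
\eqref{factorization} and extends it to all $d>0$. It also shows that the
potential is rational only for integer $d$. The ``if'' part of~(c) is the
result of \cite{Go26b,GRR26} quoted above; we prove the converse.

\begin{cor}\label{cor-zeros}
Let $d\in\mathbb N$ and $\xi_k=\pi(k+d/2)$. There is an even finite positive
measure $m$ on $[-\pi d/2,\pi d/2]$ such that, for every $k\ge1$,
\[
\tau_k=\xi_k-\int\frac{dm(t)}{\xi_k-t}
=\xi_k-\sum_{j=0}^\infty\frac{b_j}{\xi_k^{2j+1}},\quad
b_j=\int t^{2j}\,dm(t)>0.
\]
\end{cor}

For $d=1$, a convergent expansion of this kind was found in \cite{Bo25}. For
general $d$, such a series serves in \cite{Go26b} as an asymptotic model in
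computations.

To state the second theorem, let $S$ be a conformal map of $\Omega_\infty$
onto~$\HH$. We will see that $S$ can be normalized so that
\begin{equation}\label{def-gamma}
S(w)=w^{2/3}-\gamma w^{-2/3}+O(|w|^{-4/3}),\quad w\to-\infty,\quad\arg w=\pi.
\end{equation}
This condition determines $S$ and the real number $\gamma$.

\begin{thm}\label{thm-dim}
\textup{(a)} The function $\Lambda$ is strictly increasing on $(0,\infty)$, and
\[
1<2^d\mathcal L^*(d)<\frac\pi2,\quad d>0.
\]
The two bounds are its limits as $d\downarrow0$ and $d\to\infty$.

\textup{(b)} There are real numbers $c_0,c_1,\ldots$ such that, for every
$n\ge1$,
\begin{equation}\label{expansion}
\log\Lambda(d)=\log\frac\pi2-\sum_{j=0}^{n-1}c_jd^{-(2j+1)/3}
+O\bigl(d^{-(2n+1)/3}\bigr),\quad d\to\infty.
\end{equation}
Moreover, $c_0=3^{4/3}\gamma/2$ and $\gamma>0$.
\end{thm}

Exponentiating \eqref{expansion} with $n=1$ proves \eqref{conjecture} and gives
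one more term.

\begin{cor}
With $c_*=3^{4/3}\pi\gamma/4>0$,
\[
2^d\mathcal L^*(d)=\frac\pi2-c_*d^{-1/3}+\frac{c_*^2}{\pi}\,d^{-2/3}
+O(d^{-1}),\quad d\to\infty.
\]
\end{cor}

\subsection{Outline of the proofs}
The function $F=e^{i\Theta}$ has imaginary part $\pm\pi/4$ on the positive
half-line, and $z^dF$ is real on the imaginary half-axis. By reflection,
$1/(z^{d+1}F')$ is an even entire function. Integrating $z^{d-1}fF$ over the
boundary of $Q$ shows that it is extremal up to a constant factor.

The construction also works when the negative part of $f$ is counted with a
weight $\lambda\ge1$. As $\lambda\to\infty$, we arrive at the problem for
nonnegative functions, whose solution is known. This represents $\log\Lambda$
as an integral over $\lambda$ of the share of the norm carried by the negative
part. A comparison of harmonic measures shows that this share increases
with~$d$.

For large $d$, we flatten the teeth by a quasiconformal map that does not
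depend on $d$. The flattened domain has an elementary Riemann map. After
rescaling, the Beltrami coefficient has an expansion in powers of $d^{-2/3}$,
which gives \eqref{expansion}.

\subsection{Organization of the paper}
The auxiliary lemmas are in Section~\ref{sec-aux}. Theorem~\ref{thm-main} and
Corollary~\ref{cor-zeros} are proved in Sections~\ref{sec-a} and~\ref{sec-bc},
and Theorem~\ref{thm-dim} in Sections~\ref{sec-mono} and~\ref{sec-asymp}.
Section~\ref{sec-final} discusses the equilibrium condition for the zeros and
the numerical value of~$c_*$.

\section{Auxiliary statements}\label{sec-aux}

Throughout, $z=x+iy$ and $w=u+iv$. A \emph{Pick function} is a holomorphic map
$g\colon\HH\to\HH$. By the Nevanlinna representation, there is
$\kappa\in[0,\infty)$ such that
\begin{equation}\label{Pick}
\frac{g(z)}z\to\kappa\ \text{ nontangentially at $\infty$},\qquad
\Im g(z)\ge\kappa\Im z.
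\end{equation}

\begin{lem}\label{lem-growth}
If $f\in\mathcal E_d$, then $|f(z)|\le C\|f\|(1+|z|^2)e^{|y|}$, where $C$
depends only on $\lceil d\rceil$.
\end{lem}

\begin{proof}
Let $n=\lceil d\rceil$. Since $|\sin x|^n/x\le x^{d-1}$ for $x>0$, the function
$f(z)\sin^nz/z$ has $L^1(\mathbb R)$ norm at most $2\|f\|$. Its type is at most
$n+1$, so Fourier inversion bounds it by $C\|f\|$ on the unit circle. Hence
$|f|\le C\|f\|$ in the unit disk. It follows that $(f(z)-f(0))/z^2$ has
$L^1(\mathbb R)$ norm at most $C\|f\|$. Fourier inversion for this function
gives the assertion.
\end{proof}

\begin{lem}\label{lem-T}
The function $T$ maps $\HH$ conformally onto the periodic comb
$\{w\colon|\Im e^{iw}|<\pi/4\}$, and $Q$ onto $\Omega_d\cap\{u>0\}$. Moreover,
\[
T(\theta+\pi)=T(\theta)+\pi,\quad T(-\bar\theta)=-\overline{T(\theta)},
\]
and $T(\theta)=\theta+O(e^{-2\Im\theta})$ as $\Im\theta\to+\infty$.
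\end{lem}

\begin{proof}
The function $\artanh q=q+O(q^3)$ is odd and real, and maps the punctured unit
disk conformally onto the punctured strip $|\Im\zeta|<\pi/4$, $\zeta\ne0$. The
map $T$ is its lift to the universal coverings.
\end{proof}

The next lemma is an instance of total positivity; see \cite{Ka68}.

\begin{lem}\label{lem-ratio}
Let $U_1$, $U_2$ be bounded positive harmonic functions in $\HH$. Suppose that,
almost everywhere, $U_j$ has boundary values $0$ on $(0,\infty)$ and $g_j(t)$
at the points $-t<0$. If $g_1>0$ and $g_2/g_1$ is nondecreasing and
nonconstant, then $|\nabla U_2|/|\nabla U_1|$ is strictly increasing on
$(0,\infty)$.
\end{lem}

\begin{proof}
By the Poisson formula,
$\pi|\nabla U_j(x)|=\int_0^\infty g_j(t)(x+t)^{-2}\,dt$. The ratio is thus the
mean of $g_2/g_1$ with the weight $g_1(t)(x+t)^{-2}$. Replacing $x$ by $x'>x$
multiplies this weight by $(x+t)^2/(x'+t)^2$, which is strictly increasing
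in~$t$. By Chebyshev's inequality, the mean increases strictly.
\end{proof}

We also use two known results.

\begin{lem}[see \cite{HV96,Da21}]\label{lem-positive}
For $d>0$, the minimum of $\|f\|$ over the functions $f\in\mathcal E_d$ that
are nonnegative on $\mathbb R$ and satisfy $f(0)=1$ equals
\[
A_+(d)=\frac{4^d\,\Gamma(d/2+1)^2}{d}.
\]
\end{lem}

Indeed, $f=|g|^2$ on $\mathbb R$ with $g$ of type at most $1/2$. The functions
of this type in $L^2(\mathbb R,|x|^{d-1}dx)$ form a homogeneous de Branges
space, whose reproducing kernel at $(0,0)$ equals $1/(2A_+(d))$.

Let
\[
\mathcal K\rho(s)=\frac1\pi\int_{\mathbb C}\frac{\rho(t)}{s-t}\,dA(t),\quad
\mathcal B=\partial\mathcal K
\]
be the Cauchy and Beurling transforms. The operator $\mathcal B$ is an isometry
of $L^2(\mathbb C)$. If $\rho\in L^q$ for all $q$ near~$2$, then
$\mathcal K\rho$ is bounded and continuous.

\begin{lem}[{see \cite[Ch.~V]{Ah06}}]\label{lem-Beltrami}
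Let $\mu\in L^1(\mathbb C)$ and $\|\mu\|_\infty<1$. Then
$\rho=(I-\mu\mathcal B)^{-1}\mu$ belongs to $L^q$ for all $q$ near~$2$. The
quasiconformal homeomorphisms of $\mathbb C$ with Beltrami coefficient $\mu$
are the maps $C_1(s+\mathcal K\rho(s))+C_2$, $C_1\ne0$.
\end{lem}

This is usually stated for compactly supported $\mu$. The general case follows
by truncating $\mu$, since the corresponding densities converge in $L^q$ and
the maps $s+\mathcal K\rho$ converge uniformly.

\section{Proof of Theorem \ref{thm-main}~\textup{(a)}}\label{sec-a}

For use in Section~\ref{sec-mono}, we solve a more general problem. Fix
$\lambda\ge1$, write $f_\pm=\max(\pm f,0)$, and put
\begin{equation}\label{problem-lambda}
A(d,\lambda)=\inf\Bigl\{\int_0^\infty(f_++\lambda f_-)x^{d-1}\,dx\colon
f\in\mathcal E_d,\ f(0)=1\Bigr\}.
\end{equation}
Let $b(u)=-\infty$ for $u\le0$ and
\[
b(u)=\log\Bigl(\frac4\pi\max\{\sin u,-\lambda^{-1}\sin u\}\Bigr),\quad u>0.
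\]
Define
\[
\Omega=\Omega_{d,\lambda}=\{u+iv\colon u>-\pi d/2,\ v>b(u)\},
\]
so that $\Omega_{d,1}=\Omega_d$. For $u>0$, the condition $v>b(u)$ means that
$-\lambda\pi/4<\Im e^{iw}<\pi/4$. The teeth are bounded by the analytic arcs
\[
\Gamma_k=\{u+ib(u)\colon\pi(k-1)<u<\pi k\},\quad k\ge1.
\]
In this section, $\tau_k$, $a$, and $\varphi$ are defined by the construction.

\subsection{Boundary correspondence}
The domain $\Omega$ is simply connected. Its prime ends at infinity are the
lower end of the channel between the wall and $\Gamma_1$, the lower ends of the
gaps between $\Gamma_k$ and $\Gamma_{k+1}$, and the end determined by large
circular arcs starting from the upper part of the wall.

Let $\Theta\colon Q\to\Omega$ be a conformal map that sends $0$ to the first of
these ends and $\infty$ to the last. It is unique up to a dilation of $z$. We
have $\Theta(iy)=-\pi d/2+ih(y)$, where $h$ increases from $-\infty$ to
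$+\infty$. By Carath\'eodory's theorem, there are points
$0=\tau_0<\tau_1<\ldots,$ $\tau_k\to\infty$, such that $\Theta$ maps
$(\tau_{k-1},\tau_k)$ onto $\Gamma_k$. On these intervals $\Theta$ is analytic
and $\Theta'\ne0$.

Reflection in the wall extends $\Theta$ to a conformal map of $\HH$ onto the
doubled domain $\tilde\Omega$. Put
\[
Z=\Theta^{-1},\quad F=e^{i\Theta}.
\]
Let $\sigma=1$ on $(\tau_{k-1},\tau_k)$ for odd $k$, and $\sigma=-\lambda$ for
even $k$. Then
\begin{equation}\label{F-boundary}
\Im F(x)=\frac\pi4\,\sigma(x),\quad x>0,\qquad
F(-\bar z)=e^{-i\pi d}\,\overline{F(z)}.
\end{equation}
Moreover, $z^dF(z)=y^de^{-h(y)}$ is real for $z=iy$.

\subsection{Normalization at infinity}\label{subsec-norm}
If $w\in\tilde\Omega$ lies outside the strip $-\pi d\le u\le0$, then
$\zeta=e^{iw}$ lies in one of the two strips $|\Im\zeta|\le\lambda$,
$|\Im(e^{i\pi d}\zeta)|\le\lambda$. Take a closed disk, centered at $\zeta_0$,
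that is disjoint from both. Its preimage under $F$ is a compact subset of
$\HH$. Hence $1/(F-\zeta_0)$ becomes bounded after multiplication by a finite
Blaschke product, and $F$ is of bounded type in $\HH$. Since $F$ has no zeros,
$\Im\Theta=-\log|F|$ is a difference of positive harmonic functions. Therefore
$h(y)=O(y)$ as $y\to+\infty$.

On the other hand, $\tilde\Omega$ contains the half-plane $v>1$, so $Z(w+i)$ is
a Pick function. By \eqref{Pick}, $y/h(y)$ has a finite limit, which is
positive by the preceding estimate. A unique dilation of $z$ makes it equal
to~$1$. This proves the existence and uniqueness of the normalized map.
Furthermore, \eqref{Pick} shows that
\begin{equation}\label{def-P}
P(z)=y+1+\log|F(z)|\ge0\ \text{ in $\HH$},\qquad P(iy)=o(y),\quad y\to+\infty.
\end{equation}

For $t>0$ we have $\tilde\Omega+it\subset\tilde\Omega$. The Pick function
$Z(\Theta(z)+it)$ moves the points of the imaginary half-axis upward along it.
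By \eqref{Pick}, $\Im Z(\Theta(z)+it)\ge\Im z$. Differentiating at $t=0$ and
using $\Theta'(iy)=h'(y)>0$, we obtain
\begin{equation}\label{Re-positive}
\Re\frac1{\Theta'(z)}>0,\quad z\in\HH.
\end{equation}

\subsection{Behavior at the origin}
The function $G=e^{-i\Theta/d}$ maps a neighborhood of $0$ in $\HH$ conformally
onto
\[
\{re^{it}\colon0<r<r_1,\ -\alpha(r)<t<\pi+\alpha(r)\},\quad
\alpha(r)=\frac1d\arcsin\frac{\pi r^d}4,
\]
where $r_1$ is small. Near the origin, the boundary of this set is a curve with
a H\"older continuous tangent. By the Kellogg--Warschawski theorem
\cite[Ch.~3]{Po92}, $G'$ has a finite nonzero limit at $0$. The limit is
positive, because $G(iy)=ie^{h(y)/d}$. Since $F=G^{-d}$, there is $a>0$ such
that
\begin{equation}\label{F-origin}
F(z)\sim\frac ad\,z^{-d},\quad F'(z)\sim-az^{-d-1},\quad
z\to0,\ z\in\overline\HH.
\end{equation}

\subsection{The entire function $\varphi$}
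Near $\tau_k$, $k\ge1$, the function $\Im F$ is bounded. By \eqref{F-boundary}
and the reflection principle,
\begin{equation}\label{F-log}
F(z)-(-1)^{k-1}\,\frac{1+\lambda}4\log(z-\tau_k)\quad
\text{is holomorphic at $\tau_k$}.
\end{equation}
The function $z^{d+1}F'(z)$ is real on both sides of $Q$. By reflection and
\eqref{F-origin}, it extends to an even meromorphic function in $\mathbb C$
with no zeros and with simple poles at $\pm\tau_k$, $k\ge1$. Thus
\begin{equation}\label{def-phi}
\varphi(z)=-\frac{a}{z^{d+1}F'(z)}
=\frac{ia\,e^{-i\Theta(z)}}{z^{d+1}\Theta'(z)}
\end{equation}
is an even real entire function, $\varphi(0)=1$, and its only zeros are the
simple zeros $\pm\tau_k$.

By \eqref{Re-positive} and Subsection~\ref{subsec-norm}, $\varphi$ is of
bounded type in the upper and lower half-planes. Krein's theorem
\cite[Lecture~16]{Le96} states that such a function has exponential type, equal
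to the larger of the numbers
$\limsup_{y\to+\infty}y^{-1}\log|\varphi(\pm iy)|$. Here
\[
\varphi(iy)=\frac{ae^{h(y)}}{y^{d+1}h'(y)},
\]
and $\log h'(y)=O(\log y)$ by \eqref{Re-positive} and Harnack's inequality.
Hence $\varphi$ has type~$1$.

On the positive half-line, \eqref{F-boundary} gives
\begin{equation}\label{density}
\Re\frac1{\Theta'(x)}=-\frac{\Im F(x)}{F'(x)}
=\frac\pi{4a}\,\sigma(x)\varphi(x)x^{d+1}.
\end{equation}
The boundary values of a positive harmonic function are integrable against
$(1+x^2)^{-1}dx$. Therefore $\sigma\varphi\ge0$ and $\varphi\in\mathcal E_d$.

\subsection{The extremality condition}
We first estimate $F$. The preimage of $\Omega\cap\{u\le0,\,v\le0\}$ is
bounded, so $|\Im F|\le\lambda$ for $z\in Q$, $|z|\ge r_0$. The gradient
estimate for bounded harmonic functions gives $|F'(z)|\le C/y$ for
$x\ge r_0+1$, $0<y\le1$. In this half-strip, therefore,
$|F(z)|\le C(x+\log(1/y))$. By symmetry, $|F(x+i)|\le C|x+i|$ for all real~$x$.

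By \eqref{def-P}, the harmonic function $P$ coincides in $y>1$ with the Poisson
integral of its values on $y=1$. Hence $P(z)\le\log|z|+C$ there. Altogether,
\begin{equation}\label{F-bound}
|F(z)|\le C|z|\bigl(1+\log^+(1/y)\bigr)e^{-y},\quad z\in Q,\ |z|\ge r_0+2.
\end{equation}

We claim that
\begin{equation}\label{extremality}
\int_0^\infty\sigma(x)f(x)x^{d-1}\,dx=\frac{2a}d\,f(0),\quad f\in\mathcal E_d.
\end{equation}
Suppose first that $|f(z)|\le C(1+|z|)^{-d-2}e^{|y|}$. Integrate
$z^{d-1}f(z)F(z)$ over the boundary of $Q\cap\{\delta<|z|<r\}$; the logarithmic
singularities \eqref{F-log} do not affect Cauchy's theorem. The integral over
the imaginary axis is real. The integral over the large arc tends to zero by
\eqref{F-bound}, and that over the small arc tends to $-i\pi af(0)/(2d)$ by
\eqref{F-origin}. Taking imaginary parts gives \eqref{extremality}.

For arbitrary $f\in\mathcal E_d$, take an integer $n\ge d+4$. By
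Lemma~\ref{lem-growth}, the functions
\[
f((1-\delta)z)\Bigl(\frac{\sin(\delta z/n)}{\delta z/n}\Bigr)^n
\]
have the required decay. They converge to $f$ in $\mathcal E_d$ as
$\delta\downarrow0$, which proves \eqref{extremality}.

\subsection{Extremality and uniqueness}
We have $\sigma f\le f_++\lambda f_-$, with equality exactly where
$\sigma f\ge0$. Hence \eqref{extremality} shows that $\varphi$ is extremal in
\eqref{problem-lambda} and $A(d,\lambda)=2a/d$.

Any other extremal function $f$ satisfies $\sigma f\ge0$. Then $g=f/\varphi$ is
an even entire function of exponential type, nonnegative on $\mathbb R$.
Suppose that $g(z_0)=0$. Let $q$ be the monic polynomial whose zeros are the
distinct points among $\pm z_0,\pm\bar z_0$, taken twice if $z_0$ is real. The
nonzero function $f_1=z^2f/q$ belongs to $\mathcal E_d$ and satisfies
$\sigma f_1\ge0$, $f_1(0)=0$. This contradicts \eqref{extremality}. Thus $g$
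has no zeros, and $g\equiv1$ by Hadamard's theorem.

For $\lambda=1$, we obtain $a=a_d$ and $\varphi=\varphi_d$. Formulas
\eqref{F-origin} and \eqref{def-phi} give \eqref{solution}.

\section{Proof of Theorem \ref{thm-main}~\textup{(b), (c)} and
Corollary~\ref{cor-zeros}}\label{sec-bc}

In this section $\lambda=1$.

\subsection{The phase function}
By Lemma~\ref{lem-T}, $X=Z\circ T$ maps $Q$ univalently into $Q$, and $T$ maps
$(\pi(k-1),\pi k)$ onto $\Gamma_k$. Hence $X$ extends to an increasing
homeomorphism of $(0,\infty)$ with $X(\pi k)=\tau_k$. By reflection, it is
univalent in the right half-plane.

The identity $\Theta=T\circ\theta$ means that $F=\artanh e^{i\theta}$.
Therefore $F'=-\theta'/(2\sin\theta)$, and \eqref{def-phi} becomes
\begin{equation}\label{E-phase}
E(z):=z^{d+1}\varphi_d(z)=2a_d\,\frac{\sin\theta(z)}{\theta'(z)}.
\end{equation}
Thus $E=u_1u_2$. The Wronskian and the equation for $u_j$ follow by
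differentiation. This proves~(b).

\subsection{Noninteger dimensions}
Suppose that $\varphi_d$ satisfies an equation as in~(c). Then $LE=0$ for some
nonzero linear differential operator $L$ with polynomial coefficients. Put
$E_\pm=e^{\pm i\theta}/\theta'$. At the point $z=X(\theta)$,
\[
LE_\pm=e^{\pm i\theta}\alpha_\pm(\theta),
\]
where $\alpha_\pm$ are polynomials in $X$, its derivatives, and $1/X'$. Since
$X$ is univalent in $\Re\theta>0$, Koebe's distortion theorem and Cauchy's
estimates show that $\alpha_\pm=O(|\theta|^n)$ in $\Re\theta\ge1$ for some~$n$.

By \eqref{E-phase}, $\alpha_-=e^{2i\theta}\alpha_+$. Thus $\alpha_-/\theta^n$
is bounded in $\Re\theta\ge1$ and decays exponentially along the upper half of
the boundary line. Its logarithmic integral diverges, so it vanishes
identically. Hence $LE_+=LE_-=0$.

Since $e^{i\theta}=\tanh F$, we have
\[
a_d(E_++E_-)=E\cot\theta=-iE\cosh2F.
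\]
By analytic continuation, $L(E\cosh2F)=0$ throughout $\HH$. Choose $k$ so that
the leading coefficient of $L$ does not vanish at $-\tau_k$. Then $\cosh2F$
extends meromorphically to a neighborhood of $-\tau_k$. So does $F'$, by
\eqref{def-phi}, and hence so do $\sinh2F=(\cosh2F)'/(2F')$ and $e^{2F}$. The
residue of $2F'$ at $-\tau_k$ must therefore be an integer. By
\eqref{F-boundary} and \eqref{F-log}, it equals $\pm e^{-i\pi d}$. Hence
$d\in\mathbb N$, which proves~(c).

\subsection{Proof of Corollary~\ref{cor-zeros}}
For $d\in\mathbb N$, the domain $\tilde\Omega$ is the periodic comb with $d$
consecutive teeth filled in. Hence $X=Z\circ T$ is a Pick function. Put
$g(\xi)=X(\xi-\pi d/2)$. By Lemma~\ref{lem-T},
$g(-\bar\xi)=-\overline{g(\xi)}$ and $g(iy)\sim iy$. Moreover, $g$ is analytic
and real on $\mathbb R\setminus[-\pi d/2,\pi d/2]$. Its Nevanlinna
representation is therefore
\[
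g(\xi)=\xi-\int_{[-\pi d/2,\pi d/2]}\frac{dm(t)}{\xi-t}
\]
with an even finite positive measure $m$. This measure is not concentrated at
zero, because $X$ is nonreal on $(-\pi,0)$. It remains to put $\xi=\xi_k$ and
expand the kernel in a geometric series.

\section{Proof of Theorem \ref{thm-dim}~\textup{(a)}}\label{sec-mono}

\subsection{An integral formula for $\Lambda$}
Let $\varphi$ be the extremal function in \eqref{problem-lambda}, and put
\[
N(d,\lambda)=\frac{\lambda}{A(d,\lambda)}\int_0^\infty\varphi_-(x)x^{d-1}\,dx.
\]
As a minimum of affine functions of $\lambda$, the function $A(d,\lambda)$ is
concave, and its derivative, where it exists, is the slope of the minimizing
affine function. Thus $\lambda\,\partial_\lambda\log A=N$ almost everywhere.
Also, $A(d,1)\le A(d,\lambda)\le\lambda A(d,1)$, so $A$ is continuous at
$\lambda=1$.

Clearly, $A(d,\lambda)\le A_+(d)$. By Lemma~\ref{lem-growth}, the extremal
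functions converge locally uniformly along a sequence $\lambda\to\infty$. The
limit belongs to $\mathcal E_d$, is nonnegative, and equals $1$ at zero.
Fatou's lemma gives $A(d,\lambda)\uparrow A_+(d)$. By \eqref{def-Lambda} and
Lemma~\ref{lem-positive},
\begin{equation}\label{Lambda-integral}
\log\Lambda(d)=\log\frac{A_+(d)}{A(d,1)}
=\int_1^\infty N(d,\lambda)\,\frac{d\lambda}\lambda.
\end{equation}
We now fix $\lambda$ and show that $N(d,\lambda)$ is strictly increasing
in~$d$.

\subsection{Comparison of harmonic measures}
The function $\omega_d=\arg Z$ is bounded and harmonic in $\Omega_{d,\lambda}$.
It equals $\pi/2$ on the wall and $0$ on the arcs $\Gamma_k$. By the maximum
principle,
\begin{equation}\label{omega-up}
\omega_d(w+it)>\omega_d(w),\quad w\in\Omega_{d,\lambda},\quad t>0.
\end{equation}
For $u>0$, $u\notin\pi\mathbb Z$, put
\[
n_d(u)=|\nabla\omega_d(u+ib(u))|^2,\qquad
m_k(d)=\int_{\pi(k-1)}^{\pi k}n_d(u)\,du.
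\]
If $u=\Re\Theta(x)$, then $n_d(u)=|x\Theta'(x)|^{-2}$. Hence \eqref{density}
reads $\sigma\varphi x^{d-1}\,dx=(4a/\pi)\,n_d(u)\,du$, and
\begin{equation}\label{N-masses}
N(d,\lambda)=\frac{\sum_km_{2k}(d)}{\sum_km_k(d)},
\end{equation}
where both series converge.

\begin{lem}\label{lem-monotone}
Let $d'>d$. The functions $n_{d'}(u)/n_d(u)$ and $n_d(u+2\pi)/n_d(u)$ are
strictly increasing on $(0,\infty)\setminus\pi\mathbb Z$.
\end{lem}

\begin{proof}
Consider $\omega_d$ and $\omega_{d'}$ in $\Omega_{d,\lambda}$. Both vanish on
the arcs $\Gamma_k$. On the wall, $\omega_d$ is constant, while $\omega_{d'}$
increases upward by \eqref{omega-up}. We transfer both functions to $\HH$ by
the map $Z^2$, which preserves the ratio of their gradients, and apply
Lemma~\ref{lem-ratio}.

For the second ratio, consider $\omega_d(w)$ and $\omega_d(w+2\pi)$ in the
simply connected domain
\[
\{u+iv\colon u>-\pi d/2,\ v>b(u+2\pi)\}\subset\Omega_{d,\lambda}.
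\]
Again, both vanish on the arcs $\Gamma_k$. Follow the rest of the boundary,
starting from the left end of $\Gamma_1$. We first pass along the parts of
$\Gamma_2-2\pi$ and $\Gamma_1-2\pi$ lying to the right of the wall. There
$\omega_d(w+2\pi)=0<\omega_d(w)$. We then go up the wall, where
$\omega_d(w)=\pi/2$ and $\omega_d(w+2\pi)$ is positive and increasing. Thus
Lemma~\ref{lem-ratio} applies after a conformal map onto $\HH$ that takes the
chain of arcs $\Gamma_k$ onto $(0,\infty)$.
\end{proof}

\subsection{Monotonicity and the limits}
Write $m_k=m_k(d)$ and $m_k(d')=g_km_k$. The numbers $g_k$ and $m_{k+2}/m_k$
are weighted means, over $(\pi(k-1),\pi k)$, of the two functions in
Lemma~\ref{lem-monotone}. Hence both sequences increase strictly. In
particular, $m_{2k+1}/m_{2k-1}<m_{2k+2}/m_{2k}$, so the sequence
$r_k=m_{2k}/m_{2k-1}$ is increasing. Chebyshev's inequality with the weights
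$m_{2k-1}$ gives
\[
\frac{\sum m_{2k}(d')}{\sum m_{2k-1}(d')}
>\frac{\sum g_{2k-1}r_km_{2k-1}}{\sum g_{2k-1}m_{2k-1}}
\ge\frac{\sum r_km_{2k-1}}{\sum m_{2k-1}}
=\frac{\sum m_{2k}}{\sum m_{2k-1}}.
\]
By \eqref{N-masses} and \eqref{Lambda-integral}, $\Lambda(d')>\Lambda(d)>1$.

For $d\le1$ we have $\|\varphi_d\|\le A_+(d)\le C/d$. By
Lemma~\ref{lem-growth}, $\varphi_d(x)\ge1-Cx/d$ on $[0,1]$. Integration over
$(0,d^2)$ gives $dA(d,1)\ge(1-Cd)d^{2d}$. Since $dA_+(d)\to1$, we obtain
$\Lambda(d)\to1$ as $d\downarrow0$. The limit $\pi/2$ at infinity, and with it
the upper bound, follows from \cite{Go26c} or from the next section, which is
independent of this one.

\section{Proof of Theorem \ref{thm-dim}~\textup{(b)}}\label{sec-asymp}

Here $\lambda=1$. Let $S\colon\Omega_\infty\to\HH$ be a conformal map with
$S(w)\to\infty$ as $w\to-\infty$. It is determined up to an increasing real
affine map. We compare $\Omega_\infty$ and $\Omega_d$ with the domains
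\[
D_\infty=\{w\colon0<\arg w<3\pi/2\},\quad D_d=D_\infty\cap\{u>-\pi d/2\}.
\]

\subsection{Flattening the teeth}
Put $T_+=T$ and
\[
T_-(w)=w-i\log\Bigl(1+\frac{\pi i}4\,e^{-iw}\Bigr),\quad v<0.
\]
Since $e^{iT_-(w)}=e^{iw}+\pi i/4$, the map $T_-$ takes the negative imaginary
half-axis into $\Gamma_1$. Fix a smooth function $\chi$ with $\chi(u)=0$ for
$u\le-2$ and $\chi(u)=1$ for $u\ge-1$. For $w\in D_\infty$, $|w|\ge R$, where
$R$ is large, define
\[
\Xi(w)=w+\chi(u)\bigl(T_\pm(w)-w\bigr),\quad\pm v\ge0.
\]
For $u\ge0$ this is the map $T$ of Lemma~\ref{lem-T}. For $u\le0$, the
difference $\Xi(w)-w$ and all its derivatives are $O(e^{-|w|})$, and the two
boundary rays go to the imaginary axis and to $\Gamma_1$. Hence
\[
Y(s)=S\bigl(\Xi(s^{3/2})\bigr)
\]
is an orientation-preserving diffeomorphism between two neighborhoods of
infinity in $\overline\HH$. Near the real axis it is conformal, by reflection.

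The complements of these neighborhoods are smooth half-disks. After increasing
$R$, we can therefore extend $Y$ to a smooth diffeomorphism of
$\overline\HH$. This extends $\Xi$ to a homeomorphism of $D_\infty$ onto
$\Omega_\infty$, which is the identity for $u\le-R$. In particular,
\begin{equation}\label{Xi-onto}
\Xi(D_d)=\Omega_d\quad\text{if }\pi d/2>R.
\end{equation}
For $|w|\ge R$, the map $\Xi$ is conformal outside the strip $-2\le u\le-1$.
Thus the Beltrami coefficient $\mu$ of $Y$ is smooth in $\overline\HH$, and
\begin{equation}\label{mu-decay}
\|\mu\|_\infty<1,\qquad|\nabla^j\mu(s)|\le C_j\exp(-|s|^{3/2}/2),\quad j\ge0.
\end{equation}
Quasiconformal maps of $\HH$ and their Beltrami coefficients will be extended
to $\mathbb C$ by symmetry.

\subsection{Expansion of $S$}
Let $\rho_0=(I-\mu\mathcal B)^{-1}\mu$. By Lemma~\ref{lem-Beltrami}, we can
normalize $S$ so that $Y=s+\mathcal K\rho_0$. Since
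$\rho_0=\mu(1+\mathcal B\rho_0)$, the functions $t^n\rho_0(t)$ belong to
$L^1\cap L^q$ for every $n$ and all $q$ near~$2$. The identity
\[
\frac1{s-t}=\sum_{j=0}^{n-1}\frac{t^j}{s^{j+1}}+\frac{t^n}{s^n(s-t)}
\]
gives a complete asymptotic expansion with real coefficients,
\begin{equation}\label{Y-expansion}
Y(s)\sim s-\frac\gamma s+\sum_{j\ge2}\frac{y_j}{s^j},\quad s\to\infty,\qquad
\gamma=-\frac1\pi\int_{\mathbb C}\rho_0\,dA.
\end{equation}
This proves \eqref{def-gamma}.

Put $\tilde S=S\circ T$. By reflection, $\tilde S(w)=Y(w^{2/3})$ for $u>-1$
and large $|w|$. Similarly, the identity $S(T_-(w))=Y(w^{2/3})$ in $|u|<1$,
$v<-R$ continues $S$ across the left end of $\Gamma_1$. Since $\Xi$ and $T_\pm$
are exponentially close to the identity in the regions concerned, $S$ has the
same expansion as $Y(w^{2/3})$ in $u<1/2$. Cauchy's estimates in disks of a
fixed radius allow us to differentiate these complete expansions. We obtain
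\begin{equation}\label{S-derivative}
wS'(w)^2=\frac49\,w^{1/3}+\frac{8\gamma}{9w}+O(|w|^{-5/3}),\quad
w\to\infty,\quad u\le\frac14,
\end{equation}
and the same formula for $w\tilde S'(w)^2$ in $\overline Q$.

\subsection{A formula for $a_d$}
The Schwarz--Christoffel integral
\[
W(\zeta)=\frac12\int_0^\zeta\frac{\sqrt t\,dt}{1+t}
=\sqrt\zeta-\arctan\sqrt\zeta
\]
maps $\HH$ onto $D_1$. For $\eta>0$ and $r=\sqrt{1+\eta^2}$,
\[
W(-1-\eta^2)=-\frac\pi2+i\Bigl(r+\log\frac\eta{1+r}\Bigr).
\]
The function $p=(3W)^{2/3}$ extends holomorphically to a neighborhood of zero,
is real on the real axis there, and satisfies $p(\zeta)=\zeta+O(\zeta^2)$. Put
\[
\varepsilon=\Bigl(\frac3d\Bigr)^{2/3},\qquad
G_\varepsilon(s)=\frac1{\varepsilon d^2}\,
Z\bigl(\Xi(d\cdot W(\varepsilon s))\bigr)^2.
\]
By \eqref{Xi-onto}, for large $d$ this is a quasiconformal homeomorphism of
$\HH$ fixing infinity. Since
$d\cdot W(\varepsilon s)=(p(\varepsilon s)/\varepsilon)^{3/2}$, its Beltrami
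coefficient is
\begin{equation}\label{mu-eps}
\mu_\varepsilon(s)=\mu\Bigl(\frac{p(\varepsilon s)}\varepsilon\Bigr)\,
\frac{\overline{p'(\varepsilon s)}}{p'(\varepsilon s)},\quad s\in\HH.
\end{equation}

\begin{lem}\label{lem-mu}
As $\varepsilon\downarrow0$, the functions $\mu_\varepsilon$ and
$\nu_\varepsilon(s)=\mu_\varepsilon(s)/(1+\varepsilon s)^2$ have complete
asymptotic expansions in $L^1(\mathbb C)\cap L^\infty(\mathbb C)$ in
nonnegative integer powers of $\varepsilon$, both with leading term~$\mu$.
\end{lem}

\begin{proof}
It suffices to work in $\HH$. The only zero of $W$ in $\overline\HH$ is the
origin. The behavior of $W$ at $0$, $-1$, and $\infty$ gives
\[
|W(\zeta)|\ge c\min\{|\zeta|^{3/2},|\zeta|^{1/2}\}
+c\log^+\frac1{2|1+\zeta|}.
\]
By \eqref{mu-decay},
$|\mu_\varepsilon(s)|\le C\exp(-d\,|W(\varepsilon s)|/2)$. Hence, uniformly
for small $\varepsilon$,
\[
|\mu_\varepsilon(s)|+|\nu_\varepsilon(s)|\le C\exp(-c|s|^{1/2}).
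\]
The region $|s|>\varepsilon^{-1/2}$ thus contributes $O(\varepsilon^n)$ to both
norms for every~$n$.

For $|s|\le\varepsilon^{-1/2}$, apply Taylor's formula in $\varepsilon$ to
\eqref{mu-eps}. By \eqref{mu-decay}, the $n$th derivatives of
$\mu_\varepsilon$ and $\nu_\varepsilon$ with respect to the parameter, at any
point of $[0,\varepsilon]$, are bounded by
$C_n(1+|s|)^{2n}\exp(-|s|^{3/2}/4)$. The Taylor coefficients are defined in all
of $\HH$ and satisfy the same bounds. The lemma follows.
\end{proof}

Let $s_0=-1/\varepsilon$ and $s=s_0-\eta^2/\varepsilon$. Then
$G_\varepsilon(s_0)=0$ and
\[
G_\varepsilon(s)=-\frac{y^2}{\varepsilon d^2},\quad\text{where}\quad
h(y)=d\Bigl(r+\log\frac\eta{1+r}\Bigr).
\]
As $\eta\to\infty$, we have $y\sim d\eta$, and so $G_\varepsilon(s)\sim s$. By
Lemma~\ref{lem-Beltrami},
\[
G_\varepsilon=s+\mathcal K\rho_\varepsilon+\mathrm{const},\quad
\rho_\varepsilon=(I-\mu_\varepsilon\mathcal B)^{-1}\mu_\varepsilon
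=\mu_\varepsilon(1+\mathcal B\rho_\varepsilon).
\]
As $\eta\downarrow0$, formula \eqref{solution} gives
$(a_d/d)y^{-d}\sim(2/(e\eta))^d$. Therefore
\begin{equation}\label{def-J}
\frac{G_\varepsilon(s)-G_\varepsilon(s_0)}{s-s_0}=\frac{y^2}{d^2\eta^2}
\to J_d:=\Bigl(\frac e{2d}\Bigr)^2\Bigl(\frac{a_d}d\Bigr)^{2/d}.
\end{equation}
The left-hand side equals $1-\mathcal Kg(s)$, where
$g(t)=\rho_\varepsilon(t)/(s_0-t)$. By Lemma~\ref{lem-mu}, $g\in L^q$ for all
$q$ near $2$, so $\mathcal Kg$ is continuous. Hence
\begin{equation}\label{J-formula}
J_d=1-\frac{\varepsilon^2}\pi\int_{\mathbb C}
\nu_\varepsilon\,(1+\mathcal B\rho_\varepsilon)\,dA.
\end{equation}

\subsection{The asymptotic series}
The operators $(I-\mu_\varepsilon\mathcal B)^{-1}$ have norm at most
$(1-\|\mu\|_\infty)^{-1}$ in $L^2$. By Lemma~\ref{lem-mu} and the resolvent
identity, $\rho_\varepsilon$ has a complete expansion in $L^2$ with leading
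term $\rho_0$. Now \eqref{J-formula} and \eqref{Y-expansion} give
\[
\log J_d\sim\gamma\varepsilon^2+\sum_{j\ge3}\gamma_j\varepsilon^j
\]
with real $\gamma_j$. By \eqref{def-Lambda} and \eqref{def-J},
\[
\log\Lambda(d)=\log\frac\pi2
+\log\frac{\Gamma(d/2+1)^2}{\pi d\,(d/(2e))^d}-\frac d2\log J_d.
\]
Stirling's series expands the middle term in odd powers of $1/d$. Since
$d\varepsilon^j=3^{2j/3}d^{-(2j-3)/3}$, we obtain \eqref{expansion} with
$c_0=3^{4/3}\gamma/2$.

\subsection{Positivity of $\gamma$}
For $t>0$, write $T(it)=i\beta(t)$. With $q=e^{-t}$,
\begin{equation}\label{beta}
\beta(t)=-\log\artanh q<t,\qquad\beta'(t)=\frac q{(1-q^2)\artanh q}>1.
\end{equation}
The function $\beta$ maps $(0,\infty)$ onto $\mathbb R$. We first show that
\begin{equation}\label{psi-negative}
\psi(v):=\Im\bigl(S'(iv)^2\bigr)<0,\quad v\in\mathbb R.
\end{equation}
For $t>0$, the Pick function $S(S^{-1}(s)+it)$ has $\kappa=1$ in \eqref{Pick},
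by \eqref{def-gamma}. As in the proof of \eqref{Re-positive}, it follows that
$\Re S'>0$. Next, $\tilde S$ is a Pick function, is analytic and real on
$(0,\infty)$, and satisfies $\tilde S(\theta)\sim\theta^{2/3}$ in $Q$. Hence
\[
\tilde S'(\theta)=\int_{[0,\infty)}\frac{dm(x)}{(\theta+x)^2}
\]
with a positive measure $m$ that is not concentrated at zero. Therefore
$\beta'(t)\Im S'(i\beta(t))=\Im\tilde S'(it)<0$, and \eqref{psi-negative}
follows.

Now integrate $wS'(w)^2$ over the boundary of the half-disk $|w|<r$, $u<0$, and
$\theta\tilde S'(\theta)^2$ over the boundary of $Q\cap\{|\theta|<r\}$. As
$\theta\to0$ in $\overline Q$, the values $S'(T(\theta))$ are bounded by
\eqref{S-derivative}, so
$\theta\tilde S'(\theta)^2=O(|\theta|^{-1}\log^{-2}|\theta|)$. Thus both
integrals vanish by Cauchy's theorem.

The two circular arcs together cover $0\le\arg w\le3\pi/2$. The integral of
$w^{1/3}$ over this arc is zero, so by \eqref{S-derivative} the arcs contribute
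$4\pi i\gamma/3+o(1)$. The integral over $(0,r)$ is real. Adding the two
identities and taking imaginary parts, we find
\[
\frac{4\pi}3\,\gamma=\int_{-r}^rv\psi(v)\,dv
-\int_0^rt\beta'(t)^2\psi(\beta(t))\,dt+o(1).
\]
Substitute $v=\beta(t)$ in the first integral and let $r\to\infty$. The second
integral converges at zero, and $r-\beta(r)=O(e^{-2r})$. Hence
\[
\gamma=\frac3{4\pi}\int_0^\infty
\bigl(\beta(t)-t\beta'(t)\bigr)\,\psi(\beta(t))\,\beta'(t)\,dt.
\]
The integrand is positive by \eqref{beta} and \eqref{psi-negative}. Thus
$\gamma>0$, and Theorem~\ref{thm-dim} is proved.

\section{Additional remarks}\label{sec-final}

\subsection{Zero equilibrium}
By \eqref{F-log}, \eqref{def-phi}, and Hadamard's theorem, the zeros of the
extremal function in \eqref{problem-lambda} satisfy
\[
\tau_k^d\prod_{j\ge1,\ j\ne k}\Bigl|1-\frac{\tau_k^2}{\tau_j^2}\Bigr|
=\frac{d\,A(d,\lambda)}{1+\lambda},\quad k\ge1.
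\]
For $\lambda=1$, this is the equilibrium condition of \cite{Go26b}. The zeros
determine $F$ up to a positive factor, since $F(i\infty)=0$. By
\eqref{F-boundary}, they therefore determine~$\lambda$. Thus the requirement
that the left-hand side be independent of $k$ has a one-parameter family of
solutions, and does not by itself single out~$\varphi_d$.

\subsection{The numerical value of $c_*$}
We have neither a closed form nor a certified numerical enclosure for $\gamma$,
and the following is only a consistency check. By Section~\ref{sec-asymp}, the
quantity $\frac12d^{4/3}\log J_d$ has an expansion in powers of $d^{-2/3}$ with
constant term $c_0$. The values of $\mathcal L^*(d)$ listed in \cite{Go26b}
give $0.6798$, $0.6208$, and $0.5951$ for $d=1,2,3$. Quadratic extrapolation in
$d^{-2/3}$ suggests $c_0\approx0.50$ and $c_*\approx0.79$, in agreement with
the value $0.8$ proposed in \cite{Go26c}.

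\end{document}
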